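# Determining the Energy Consumption of Zero-Noise Extrapolation at a Guaranteed Accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Error mitigation can dominate the energy of a noisy quantum computation, but energy models usually price a chosen schedule of circuits without asking what accuracy it delivers. We determine the leading exponent of the least energy with which zero-noise extrapolation (ZNE) can guarantee error $\varepsilon$ on all circuits with at most $\lambda$ expected faults. An explicit randomized protocol attains this exponent, and the lower bound covers every adaptive schedule and every fitting rule. In units of one unmitigated shot, the energy is $\exp(\pi^2\lambda+O(\lambda^{1/3}))$ at fixed small error and $\varepsilon^{-2}\exp((4+o(1))\sqrt{2\lambda\log(1/\varepsilon)})$ at fixed noise. If only odd folding factors are allowed, it is $\varepsilon^{-2/\beta(\lambda)+o(1)}$ for an explicit harmonic measure $\beta(\lambda)<1$, and it is infinite once $\lambda\ge\pi/2$. We apply the bounds to a published Heisenberg-chain budget and to the crossover with fault-tolerant computing.

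## 1 Introduction

Quantum processors are entering computing centers where power is a scarce resource. Full-stack models now estimate their consumption from gates, cooling and classical control [1–3]. For noisy intermediate-scale quantum (NISQ) devices, Niu, Wu, Kilic and Yu [1] identify error mitigation as the dominant cost. They price ZNE [4, 5] as

$$E^{\rm exec}_{\rm NISQ}=\Big(\sum_k\alpha_k\Big)\,P\,S\,E_{\rm gate},\tag{1}$$

with folding factors $\alpha_k$, $P$ twirled copies and $S\sim\varepsilon^{-2}$ shots. The noise level does not appear in Eq. (1), so the formula cannot tell whether the energy buys a correct answer. This leaves a basic question open: *how much energy does an answer of guaranteed accuracy require?*

Existing analyses of ZNE answer parts of this question. First, nodes and shots have been optimized for given extrapolation rules [6, 7]. The closest guarantee is due to Mohammadipour and Li [8]. For sufficiently weak noise and Chebyshev nodes in $[1,s_{\max}]$, they need order $\varepsilon^{-(2+4\log\kappa)}$ samples, where $\kappa=(\sqrt{s_{\max}}+1)/(\sqrt{s_{\max}}-1)$. Second, newer methods exploit additional structure. Uzdin and collaborators optimize odd-factor schemes for Hermitian effective noise [9, 10]. Suchsland et al. [11] fit or filter the distribution of Pauli-path weights, and show that inserting discrete faults is more powerful than amplifying noise. Third, exponential lower bounds are known for general mitigation [12, 13], as are worst-case limits on certifying an extrapolation [14]. To our knowledge, none of these works gives matching upper and lower bounds for ZNE over all circuits of a given fault rate.

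Several of our tools come from earlier work. The expansion in the number of faults is standard [15]. Combining complex analysis with a two-point test follows the literature on population recovery [16–18], and damping the unobserved part of a boundary by an exponential factor goes back to Carleman. The link between odd folding and the function $q^{-1/2}$ appears in [9], and random identity insertion in [19].

This paper makes the following contributions:

- We replace the multiplier in Eq. (1) by one with the optimal exponent in both noise and accuracy. It scales as $\varepsilon^{-2-o(1)}$ at every fixed noise level, which improves on the power law of [8] and removes its weak-noise condition.
- We show that the optimal noise exponent of ZNE is $\pi^2$. Probabilistic error cancellation, which needs a learned noise model, has exponent $4$ [20].
- We determine the exact accuracy exponent of odd folding and the noise level at which it fails.

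## 2 What Does Accuracy Cost?

### 2.1 Cost and Noise of One Shot

**Shot energy.** Let $E(s)$ be the energy of one shot with the noise amplified by $s\ge1$, and put $E_1=E(1)$. It may include gates, readout, a fresh twirl, and maintenance power during the shot. We assume only that

$$E_1\le E(s)\le sE_1 .$$

**Noise.** Each ideal gate $i$ is followed by the channel $\exp(s\mathcal L_i)$, where $\mathcal L_i=\lambda_i(\mathcal E_i-\mathrm{id})$. The channels $\mathcal E_i$ are arbitrary, the rates are nonnegative, and $\sum_i\lambda_i\le\lambda$. This includes Pauli–Lindblad noise [20]. A shot returns $X\in[-1,1]$, whose mean $f(s)$ we call the *response*. The target is $f(0)$.

By adding faults that act as the identity, we may take the total rate to be exactly $\lambda$. The number of faults is then Poisson with mean $\lambda s$. Given that number, the distribution of their locations does not depend on $s$. Hence

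$$f(s)=e^{-\lambda s}\sum_{k\ge0}a_k\frac{(\lambda s)^k}{k!},\qquad a_k\in[-1,1].\tag{2}$$

We call any such function *admissible at rate $\lambda$*. It is entire and satisfies

$$|f(s)|\le e^{\lambda(|s|-\operatorname{Re}s)}\qquad(s\in\mathbb C).\tag{3}$$

**Protocols.** A protocol knows $\lambda$ and $\varepsilon$, and learns about the circuit only through the outcomes $X$. It may choose each $s$ and its stopping time adaptively and at random, and may process the data in any way. Its root-mean-square error (RMSE) must be at most $\varepsilon$ on every circuit.

Let $\mathcal M(\lambda,\varepsilon)$ be the infimum over such protocols of the worst-case expected energy, in units of $E_1$. Define $\mathcal M_{\rm odd}$ in the same way with $s\in\{1,3,5,\dots\}$.

### 2.2 Overhead of Continuous Amplification

Write $L=\log(1/\varepsilon)$, with natural logarithms, and define

$$\Lambda(\lambda,L)=\min_{0<\varphi<\pi/2}\frac{\pi\,(L+\pi\lambda\tan\varphi)}{\varphi}.\tag{4}$$

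This function is nondecreasing in each argument, jointly homogeneous of degree one, and at least $2L+\pi^2\lambda$.

**Theorem 1.** *There is an absolute constant $\varepsilon_0>0$ such that the following hold for every $\lambda>0$, with $\Lambda=\Lambda(\lambda,L)$.*

*(a) If $\varepsilon<1$, then $\mathcal M\le\big(1+\tfrac13\sqrt{\Lambda/\lambda}\big)\lceil e^\Lambda\rceil$.*

*(b) If $\varepsilon\le\varepsilon_0$, then $\mathcal M\ge\tfrac1{16}\exp\Lambda(\lambda,L-2\log L)$. This already holds for circuits on $O(\Lambda^4)$ qubits with independent bit-flip noise.*

*(c) If $\varepsilon\le1/40$, then $\mathcal M\ge\tfrac12\exp(\pi^2\lambda-8\lambda^{1/3})$.*

**Parameters.** For $0<\varphi<\pi/2$, put

$$\theta=\frac\pi2-\varphi,\qquad B=\frac1{\sin^2\theta},\qquad c=\pi^2\lambda B,\qquad h(v)=\pi\lambda(\cot v+Bv),$$

$$\ell=\frac c2-h(\theta)=\pi\lambda B(\varphi-\sin\varphi\cos\varphi).\tag{5}$$

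As $\varphi$ grows, $\ell$ increases from $0$ to $\infty$. The objective in Eq. (4) has derivative $\pi(\ell-L)/\varphi^2$, so its minimum occurs at $\ell=L$. Substitution gives $\Lambda(\lambda,\ell)=c$.

For small $\varphi$, we have $\ell\sim\frac23\pi\lambda\varphi^3$ and $c=\pi^2\lambda(1+O(\varphi^2))$. For small $\theta$, we have $h(\theta)=2\pi\lambda/\theta+O(\lambda)$ and $\pi/\theta=\sqrt{2\ell/\lambda}+O(1)$. Theorem 1 therefore yields

$$\mathcal M=\exp\big(\pi^2\lambda+O(\lambda^{1/3})\big)\qquad(\varepsilon\le1/40\text{ fixed},\ \lambda\to\infty),$$

$$\mathcal M=\varepsilon^{-2}\exp\big(4\sqrt{2\lambda L}+O(\log L)\big)\qquad(\lambda\text{ fixed},\ \varepsilon\to0).$$

Homogeneity and monotonicity give $\Lambda(\lambda,L-2\log L)\ge(1-2\log L/L)\Lambda$. Thus $\log\mathcal M\sim\Lambda$ also when $\lambda$ and $L$ both grow, at any relative rate.

**The protocol.** Let $\alpha=1-2\theta/\pi$. Repeat the following steps $N$ times and average the results.

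1. Draw $y\in\mathbb R$ with density $\dfrac{\sin2\theta}{\pi\alpha(\cosh2y-\cos2\theta)}$.
2. Run one shot at $s=y^2/\sinh^2y+By^2$, obtaining $X$.
3. Record $Y=\alpha e^{h(\theta)}X\cos\chi(y)$, where $\chi(y)=\pi\lambda\,(2By-\coth y+y/\sinh^2y)$.

Section 4 shows that $s\ge1$ and that

$$\mathrm{RMSE}^2\le(1-\alpha)^2e^{-2\ell}+\frac{\alpha^2e^{2h(\theta)}}N,\qquad \mathbb E\,s\le1+\frac{B\theta(\pi-\theta)}3.\tag{6}$$

The protocol can also be run with gate folding alone.

**Proposition 2.** *Suppose that folding gate $i$ a total of $n$ times produces the noise $\exp((1+2n)\mathcal L_i)$. In step 2, fold each gate an independent Poisson number of times with mean $(s-1)/2$. With $\ell=L$ and $N=\lceil e^\Lambda\rceil$, the RMSE is at most $e^\tau\varepsilon+e^\tau-1$, where $\tau=4\sum_i\lambda_i^2$.*

For $G$ equally noisy gates, $\tau\le4\lambda^2/G$.

### 2.3 Overhead of Odd Folding

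For $0<\lambda<\pi/2$, let

$$\mathcal K=\{e^{-2t}:|t-\lambda|\le\lambda\}.$$

This closed Jordan region lies in the closed unit disc, touches the unit circle only at $1$, and avoids $(-\infty,0]$. Let $\beta(\lambda)\in(0,1)$ be the probability that planar Brownian motion from $0$ reaches the unit circle before $\mathcal K$.

**Theorem 3.** *For fixed $0<\lambda<\pi/2$, we have $\mathcal M_{\rm odd}=\varepsilon^{-2/\beta(\lambda)+o(1)}$ as $\varepsilon\to0$. Moreover,*

$$\frac{2\lambda}{1+u}\le1-\beta(\lambda)\le2\lambda,\qquad u=\frac{4\pi^2\lambda^2}{3(\pi-\lambda)^2}.\tag{7}$$

*If $\lambda\ge\pi/2$ and $\varepsilon\le1/4$, then $\mathcal M_{\rm odd}=\infty$.*

For weak noise the exponent is $2+4\lambda+O(\lambda^2)$. By comparison, the single-layer asymptotics of [10], evaluated at smallest noise eigenvalue $e^{-2\lambda}$, give $2+\Theta(1/\log(1/\lambda))$.

**The full budget.** In the decomposition of [1], the energy of an accurate NISQ job becomes

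$$E_{\rm tot}=E_{\rm sys}+E_{\rm cls}+E_1\,\mathcal M(\lambda,\varepsilon),$$

with $\mathcal M_{\rm odd}$ in place of $\mathcal M$ for uniform folding. The first two terms contain the maintenance and classical costs not already charged to individual shots.

## 3 Case Studies on NISQ Workloads

The numbers below are evaluations of our formulas. No experiment or simulation was run, and the fault rates are illustrative because [1] does not report them.

### 3.1 Heisenberg Spin Chain

**Setup.** The 100-site workload of [1] uses 2404, 4930 and 7456 gates per shot at $s=1,3,5$. These counts equal $1141+1263s$. We use this price for all $s$, together with the figure of 0.18 J per gate adopted there. The reported budget is $2.6622\times10^9$ J. We take $\lambda=1/4$.

**Accuracy of the three-factor schedule.** The function

$$f(s)=e^{-s/4}(1-s)(3-s)(5-s)/384$$

has coefficients $(a_0,a_1,a_2,a_3)=(5/128,-23/96,3/4,-1)$, and all others vanish. It is realized by a circuit whose faults increment a saturating counter, with a $\pm1$ readout. The responses $f$ and $-f$ produce identically distributed data at $s=1,3,5$. No fitting rule on this schedule can therefore guarantee RMSE below $5/128>0.039$, whatever energy it spends.

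**Accuracy of the new protocol.** Choose $\theta=\pi/7$. Equation (6) gives bias below $0.0136$, $\alpha e^{h(\theta)}<23.8$, and $\mathbb E s\le3.14$. A shot costs less than 920 J on average, so the reported budget pays for $N=2.89\times10^6$ shots. The guaranteed RMSE is then below $0.02$.

### 3.2 High-Precision Estimation

**Energy model.** Variational chemistry needs many expectation values at small $\varepsilon$, which makes the accuracy exponent important. Table 1 lists it for one expectation value.

| $\lambda$ | Assumed in Eq. (1) | Optimal odd folding | Optimal continuous amplification |
|---|---|---|---|
| $0.1$ | 2 | between 2.49 and 2.5 | 2 |
| $0.25$ | 2 | between 3.67 and 4 | 2 |
| $0.5$ | 2 | at least 6.2 | 2 |
| $\ge\pi/2$ | 2 | $\infty$ | 2 |

*Table 1: The exponent $x$ in the energy law $\varepsilon^{-x+o(1)}$, from Theorems 1 and 3.*

**Comparison.** Uniform odd folding cannot guarantee the exponent assumed in Eq. (1) at any positive noise level. Continuous amplification restores that exponent, with an unavoidable subpolynomial overhead.

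## 4 Proofs of the Energy Bounds: A Pipeline View

Stage 1 analyzes the protocol. Stages 2–4 prove the lower bounds of Theorem 1, and Stages 5–6 prove Theorem 3. We use standard facts about harmonic measure [21].

### Stage 1: Extrapolation as a Poisson integral

On the strip $0\le\operatorname{Re}v\le\pi/2$, define

$$\sigma(v)=v^2(\csc^2v-B),$$

$$g(v)=h(v)-\frac{\pi\lambda\sigma(v)}v=\pi\lambda(\cot v-v\csc^2v+2Bv),$$

$$\Phi(v)=f(\sigma(v))\,e^{h(\theta)-g(v)}.$$

The singularities of $\sigma$ and $g$ at $0$ are removable. Since $\sigma(\theta)=0$, we have $\Phi(\theta)=f(0)$.

As $|\operatorname{Im}v|\to\infty$, we have $|\sigma|-\operatorname{Re}\sigma=2B(\operatorname{Re}v)^2+o(1)$ and $\operatorname{Re}g=O(1)$. By Eq. (3), $\Phi$ is bounded and holomorphic on the strip.

On the left edge, $g(iy)=i\chi(y)$ and

$$\sigma(iy)=\frac{y^2}{\sinh^2y}+By^2\ge y^2\coth^2y\ge1.$$

Thus the protocol uses only allowed noise levels, and $\mathbb E[Y\mid y]=\alpha\operatorname{Re}\Phi(iy)$.

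On the right edge $v=\pi/2+iy$, we have $\sigma=-pv^2$ with $p=B-\operatorname{sech}^2y>0$. Therefore

$$\lambda(|\sigma|-\operatorname{Re}\sigma)=\frac{\pi^2\lambda p}2,\qquad \operatorname{Re}g=\frac c2+\frac{\pi^2\lambda p}2.$$

The terms in $p$ cancel in Eq. (3), leaving $|\Phi|\le e^{h(\theta)-c/2}=e^{-\ell}$.

The Poisson formula writes $\Phi(\theta)$ as an average over the two edges. The left edge has density $\sin2\theta/[\pi(\cosh2y-\cos2\theta)]$ and mass $\alpha$. Taking real parts gives

$$|\mathbb EY-f(0)|\le(1-\alpha)e^{-\ell}.$$

Since $|Y|\le\alpha e^{h(\theta)}$, the first bound in Eq. (6) follows. The characteristic function of $y$ is $\sinh(\varphi\xi)/[\alpha\sinh(\pi\xi/2)]$, so $\mathbb Ey^2=\theta(\pi-\theta)/3$. The second bound follows from $s\le1+By^2$.

Now take $\ell=L$ and $N=\lceil e^c\rceil$. The mean-square error is at most $((1-\alpha)^2+\alpha^2)\varepsilon^2\le\varepsilon^2$. Since $\theta(\pi-\theta)\le\pi\sin\theta$, we also have $\mathbb Es\le1+\frac13\sqrt{c/\lambda}$. This proves Theorem 1(a). ∎

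*Proof of Proposition 2.* Averaging over the folds gives the channel $\exp(\mathcal R_i+s\tilde{\mathcal L}_i)$, where

$$\tilde{\mathcal L}_i=\tfrac12(e^{2\mathcal L_i}-\mathrm{id}),\qquad\mathcal R_i=\mathcal L_i-\tilde{\mathcal L}_i.$$

Here $\tilde{\mathcal L}_i=\tilde\lambda_i(\tilde{\mathcal E}_i-\mathrm{id})$ for a channel $\tilde{\mathcal E}_i$, with $\tilde\lambda_i=(1-e^{-2\lambda_i})/2\le\lambda_i$. Taylor's formula for the contraction semigroup gives $\|\mathcal R_i\|_\diamond\le\|\mathcal L_i\|_\diamond^2\le4\lambda_i^2$. For complex $s$, it follows that

$$\|\exp(\mathcal R_i+s\tilde{\mathcal L}_i)\|_\diamond\le\exp\big(4\lambda_i^2+\lambda_i(|s|-\operatorname{Re}s)\big).$$

The averaged response thus obeys Eq. (3) with an extra factor $e^\tau$, and the argument above estimates its value at $0$ with RMSE at most $e^\tau\varepsilon$. That value differs from the ideal one by at most $\prod_ie^{\|\mathcal R_i\|_\diamond}-1\le e^\tau-1$. ∎

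### Stage 2: From a small response to an energy bound

**Lemma 4.** *Let $3/4\le\rho<1$, and let $K\ge1$ be an integer. Suppose $f$ is admissible at rate $\rho\lambda$, with $|f(0)|\ge4\varepsilon$ and $|f(s)|\le\delta$ for every allowed $s$. Then every valid protocol uses at least*

$$\frac1{2(\delta+6\rho^K)^2}$$

*expected shots on some circuit with $7K^2$ qubits and bit-flip noise of total rate $\lambda$.*

*Proof.* Prepare $m=7K^2$ qubits in $|0\rangle$ and subject each to bit flips at rate $\lambda/m$. Use the $\pm1$ measurement whose mean on a basis state of Hamming weight $j$ is $b_j$, to be chosen below. If $W_k$ is the weight after $k$ flips at uniformly random positions, the circuit has coefficients $\tilde a_k=\mathbb E\,b_{W_k}$.

Write $W_k=k-2D_k$, where $D_k$ counts the flips that hit a $1$. For $k\le K$,

$$\mathbb E\,2^{D_k}\le(1+K/m)^K\le e^{1/7}<7/6.$$

Use the norm $\|b\|=\max_{j\le K}|b_j|\rho^{-j}$. Since $\rho^{-2}\le2$,

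$$|\tilde a_k-b_k|\le\|b\|\rho^k\,\mathbb E\big[(2^{D_k}+1)\mathbf 1_{D_k\ge1}\big]\le3\|b\|\rho^k\,\mathbb E[2^{D_k}-1]\le\tfrac12\|b\|\rho^k.$$

So the map $b\mapsto\tilde a$ on the indices $0,\dots,K$ has an inverse of norm at most $2$. We can therefore arrange $\tilde a_k=\rho^ka_k/2$ for $k\le K$, with $|b_j|\le\rho^j$. Set $b_j=0$ for $j>K$.

Two copies of the weight chain with equal parity cannot cross without meeting. Coupling them shows that $W_{k+2}$ stochastically dominates $W_k$. For $k>K$, comparison with $W_{K-1}$ or $W_K$ gives

$$|\tilde a_k|\le\mathbb E\rho^{W_k}\le\tfrac76\rho^{K-1}\le2\rho^K.$$

Hence $|\tilde a_k-\rho^ka_k/2|\le3\rho^K$ for all $k$. The response $\tilde f$ of the circuit then satisfies

$$\tilde f(0)=\tfrac12f(0),\qquad\big|\tilde f(s)-\tfrac12e^{-(1-\rho)\lambda s}f(s)\big|\le3\rho^K.$$

In particular, $|\tilde f|\le d:=\delta/2+3\rho^K$ on the allowed set. Negating $b$ gives a second circuit with response $-\tilde f$.

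By Markov's inequality, the sign of a valid estimate identifies which circuit was run with error probability at most $1/4$. The relative entropy between the two transcripts is therefore at least $\frac12\log3$.

If $d\le1/2$, each shot contributes at most $d\log\frac{1+d}{1-d}\le\frac83d^2$, whatever the past. The chain rule gives at least $1/(8d^2)$ expected shots. If $d>1/2$, the same bound holds because the protocol must take a shot with probability at least $1/2$. ∎

Each shot costs at least $E_1$, so Lemma 4 also bounds the energy.

### Stage 3: Constructing a hard response

In this stage $B$ may be any real number, with $h$ and $c$ defined by the same formulas. For $\eta>0$, put $v_0=\pi/2+\eta$ and

$$f(s)=\frac\eta{\pi i}\int_{\operatorname{Re}v=\pi/2}\exp\Big(-\frac{\pi\lambda s}v+h(v)-\frac c2\Big)\frac{dv}{(v_0-v)^2}.\tag{8}$$

On the line $v=\pi/2+iy$, the number $\zeta=1-\pi/v$ has modulus one, and $h(v)-c/2=i\pi\lambda(By-\tanh y)$. Expanding $e^{-\pi\lambda s/v}=e^{-\lambda s}e^{\lambda s\zeta}$ gives the form (2). The coefficients are real by conjugation symmetry, and

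$$|a_k|\le\frac\eta\pi\int_{\mathbb R}\frac{dy}{\eta^2+y^2}=1.$$

So $f$ is admissible.

For $s\ge1$, write the exponent in Eq. (8) as

$$-\frac{\pi\lambda(s-1)}v+\pi\lambda\Big(\cot v-\frac1v+Bv\Big)-\frac c2.$$

Its real part is bounded above on the strip and equals $-c/2$ on the punctured imaginary axis. Moving the contour to that axis, by dominated convergence, gives

$$\sup_{s\ge1}|f(s)|\le\frac\eta{v_0}e^{-c/2}\le e^{-c/2}.\tag{9}$$

*Proof of Theorem 1(c).* Choose $\eta=\frac25\lambda^{-1/3}$ and $B=1-1/(\pi\lambda\eta)$. Then $c\ge\pi^2\lambda-8\lambda^{1/3}$, and

$$f(0)=\frac\eta\pi\int_{\mathbb R}\frac{e^{-iy/\eta}\,e^{i\pi\lambda(y-\tanh y)}}{(\eta-iy)^2}\,dy.$$

Without the second exponential, this expression equals $2/e$ by residues. Since $|y-\tanh y|\le|y|^3/3$, that exponential changes it by at most

$$\frac\eta\pi\int_{\mathbb R}\min\Big(2,\frac{\pi\lambda|y|^3}3\Big)\frac{dy}{y^2}=\Big(\frac6\pi\Big)^{2/3}\eta\lambda^{1/3}<0.62.$$

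Thus $f(0)>0.1\ge4\varepsilon$. Carry out this construction at rate $\rho\lambda$ and apply Lemma 4. Letting $K\to\infty$ and then $\rho\to1$ proves the claim. ∎

### Stage 4: Matching the full exponent

We return to the parameters of Eq. (5). All constants implied by $\lesssim$ and $\asymp$ in this stage are absolute.

**Lemma 5.** *For all $\lambda,\ell>0$, there is an admissible $f$ with $\sup_{s\ge1}|f(s)|\le e^{-c/2}$ and $f(0)\gtrsim e^{-\ell}(1+\ell)^{-3/2}$.*

*Proof.* If $h(\theta)<1$, the constant function $e^{-c/2}$ suffices. Assume $h(\theta)\ge1$. We evaluate Eq. (8) at $s=0$ along a path of steepest descent.

*The path.* For $v=x+iy$,

$$\cot v=\frac{\sin2x-i\sinh2y}{2(\sin^2x+\sinh^2y)}.$$

Hence $h$ is real on the arc

$$\sin^2x=\sin^2\theta\,\frac{\sinh2y}{2y}-\sinh^2y,\qquad0\le y\le y_*,$$

where $y_*\tanh y_*=\sin^2\theta$. This arc joins $\theta$ to $iy_*$, and $y_*\lesssim\sin\theta$.

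The inequalities $1\le\sinh(2y)/(2y)\le1+\sinh^2y$ give $0\le\sin^2\theta-\sin^2x\le\sinh^2y$. Also,

$$\sin^2\theta-\sin^2x=\sin(\theta-x)\sin(\theta+x)\ge\sin^2(\theta-x).$$

It follows that $0\le\theta-x\lesssim y\lesssim\sin\theta$ on the arc, and hence on every segment from $\theta$ to a point of the arc. At all such points,

$$|\sin v|\asymp\sin\theta,\qquad|\sin(v-\theta)|\asymp y,\qquad|\sin(v+\theta)|\asymp\sin2\theta+y.$$

Since $h'(v)=\pi\lambda B\sin(v-\theta)\sin(v+\theta)/\sin^2v$, we obtain $|h'|\asymp\lambda B^2y(\sin2\theta+y)$.

In particular, $h$ is strictly monotone along the arc, and decreases from $h(\theta)$ to $h(iy_*)=0$. Integrating along the arc for the lower bound and along a segment for the upper bound gives

$$h(\theta)-h(v)\asymp\lambda B^2y^2(\sin2\theta+y).\tag{10}$$

*The integral.* Let $y_1$ be the height at which the left side of Eq. (10) equals $1$. Choose $\eta=\varphi+y_1$ and put $w(v)=1/(v_0-v)$. Then $\operatorname{Im}w=y/|v_0-v|^2\ge0$ on the arc. On the part where $h(\theta)-h(v)\in[1/2,1]$, Eq. (10) gives $y\asymp y_1$, and so $\operatorname{Im}w\gtrsim y_1/\eta^2$.

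Deform the contour into the arc, its mirror image, and the two imaginary rays $|y|\ge y_*$. The rays contribute at most $e^{-c/2}$ in absolute value. The two arcs contribute

$$\frac{2\eta}\pi e^{-c/2}\int_{\rm arc}e^h\,d(\operatorname{Im}w)\ \ge\ \frac{2\eta}\pi e^{-c/2}\int_{\rm arc}\operatorname{Im}w\;d(-e^h)\ \gtrsim\ e^{-\ell}\,\frac{y_1}\eta.$$

The first inequality is integration by parts, with a nonnegative boundary term dropped.

*The prefactor.* If $y_1\ge\varphi$, then $y_1/\eta\ge1/2$. Otherwise Eq. (10) gives $1\lesssim\lambda B^2y_1^2\varphi$. Since $\ell\asymp\lambda B\varphi^3$, this implies $(\varphi/y_1)^2\lesssim B\ell$.

If $B>2$, then $\varphi>\pi/4$, and $1\le h(\theta)\lesssim\lambda\sqrt B$ gives $\ell\gtrsim\lambda B\gtrsim\sqrt B$. Thus $B\lesssim(1+\ell)^2$ in all cases, and $y_1/\eta\gtrsim(1+\ell)^{-3/2}$.

Finally, replace $f$ by $(f+e^{-c/2})/2$. This absorbs the contribution of the rays and preserves both admissibility and the bound $e^{-c/2}$. ∎

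*Proof of Theorem 1(b).* Put $\ell=L-2\log L$ and $\Lambda'=\Lambda(\lambda,\ell)$. For small $\varepsilon_0$ we have $\Lambda'\ge4$. Choose $\rho=1-1/\Lambda'$ and $K=\lceil\Lambda'^2\rceil$.

Apply Lemma 5 at rate $\rho\lambda$. It gives $f(0)\gtrsim\varepsilon L^2(1+L)^{-3/2}$, so $f(0)\ge4\varepsilon$ if $\varepsilon_0$ is small enough. Since $\Lambda(\rho\lambda,\ell)\ge\rho\Lambda'=\Lambda'-1$, we may take $\delta=e^{(1-\Lambda')/2}$. Also $\rho^K\le e^{-\Lambda'}$. Lemma 4 now gives

$$\mathcal M\ge\frac{e^{\Lambda'}}{2(e^{1/2}+6e^{-2})^2}\ge\frac{e^{\Lambda'}}{16},$$

using $7K^2=O(\Lambda^4)$ qubits. ∎

### Stage 5: Lower bounds for odd folding

**At or above the threshold.** Let $\lambda\ge\pi/2$. At rate $\rho\lambda$, the coefficients $a_k=\operatorname{Re}[(i\pi/(2\lambda))^k]$ give the admissible response

$$f(s)=e^{-\rho\lambda s}\cos(\rho\pi s/2).$$

We have $f(0)=1$, while for odd $s$,

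$$|f(s)|\le\tfrac\pi2(1-\rho)\,s\,e^{-\rho\lambda s}\le1-\rho.$$

Apply Lemma 4, and let $K\to\infty$ and then $\rho\to1$. This gives $\mathcal M_{\rm odd}=\infty$ for $\varepsilon\le1/4$.

**Below the threshold.** Let $\Omega$ be the open unit disc with $\mathcal K$ removed. It is simply connected. Let $U$ be the harmonic measure of the unit circle in $\Omega$, so that $U(0)=\beta$.

By symmetry, $U=\operatorname{Re}\Psi$ for a holomorphic $\Psi$ that is real on $(-1,0]$. By reflection, $\Psi$ extends continuously to $\partial\Omega\setminus\{1\}$. For $n>0$, using principal powers, set

$$f(s)=\frac1{iZ}\oint_{\partial\mathcal K}q^{(s-1)/2}e^{-n\Psi(q)}\,dq,\qquad Z=\oint_{\partial\mathcal K}|q|^{-1/2}|dq|.$$

On $\partial\mathcal K\setminus\{1\}$ we have $|e^{-n\Psi}|=1$ and $q^{s/2}=e^{-\lambda s}e^{\lambda s\zeta}$ with $|\zeta|=1$. As in Stage 3, $f$ is admissible.

For odd $s$, the integrand is bounded and holomorphic in $\Omega$. Moving the contour to the unit circle gives $|f(s)|\le2\pi e^{-n}/Z$. For $s=0$, the same deformation also picks up the cut $[-1,0]$:

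$$f(0)=-\frac2Z\int_0^1r^{-1/2}e^{-nU(-r)}\,dr+O(e^{-n}).$$

Restricting the integral to $r\le1/n$ shows that $|f(0)|\ge C_\lambda n^{-1/2}e^{-n\beta}$ for large $n$, with $C_\lambda>0$.

Use this construction at rate $\rho\lambda$, with $\rho$ fixed. We can ensure $|f(0)|\ge4\varepsilon$ with $n=(1+o(1))L/\beta(\rho\lambda)$. Lemma 4, with $\rho^K\le e^{-n}$, gives

$$\mathcal M_{\rm odd}\ge\varepsilon^{-2/\beta(\rho\lambda)+o(1)}.$$

As $\rho\uparrow1$, the regions for rate $\rho\lambda$ increase and exhaust the interior of $\mathcal K$. A Brownian path that hits $\mathcal K$ before the circle almost surely also enters its interior before the circle. Hence $\beta(\rho\lambda)\to\beta(\lambda)$, which proves the lower bound of Theorem 3.

### Stage 6: Attaining the odd-folding exponent

**Stability.** Fix $\gamma>0$ with $\lambda+2\gamma<\pi/2$. Write $\mathcal K_\gamma=\{e^{-2t}:|t-\lambda|\le\lambda+\gamma\}$ and $R=e^{6\gamma}$. Constants $C$ below depend only on $\lambda$ and $\gamma$.

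For admissible $f$, Cauchy's formula gives

$$f(s)=\frac1{2\pi i}\oint_{|\zeta|=1+\gamma/\lambda}e^{-\lambda s(1-\zeta)}\sum_ka_k\zeta^{-k-1}\,d\zeta=\int z^{s/2}\,d\mu(z).$$

Here $\mu$ is a complex measure on $\partial\mathcal K_\gamma$ of total variation at most $1+\lambda/\gamma$. Define

$$F(q)=\int\frac{z^{1/2}}{q-z}\,d\mu(z).$$

For $|q|\ge R$, this equals $\sum_{j\ge0}f(2j+1)q^{-j-1}$. The identity $z^{-1/2}=\frac1\pi\int_0^\infty r^{-1/2}(r+z)^{-1}dr$ gives

$$f(0)=-\frac1\pi\int_0^\infty r^{-1/2}F(-r)\,dr.\tag{11}$$

Suppose $|f(2j+1)|\le\delta<1$ for all $j<J:=\lceil\log(1/\delta)/(6\gamma)\rceil$. The remaining values are bounded by $1$, so $|F(q)|\le C\delta/|q|$ for $|q|\ge R$. On $\partial\mathcal K_{2\gamma}$ we have $|F|\le C$.

Let $U_\gamma$ be the harmonic measure of the outer circle in the ring $\{|q|<R\}\setminus\mathcal K_{2\gamma}$. The maximum principle for $\log|F|$ gives $|F(q)|\le C\delta^{U_\gamma(q)}$ in the ring.

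By symmetry, a conformal map onto a round annulus sends the real segment from $-R$ to $\mathcal K_{2\gamma}$ onto a radial segment. So $U_\gamma$ is monotone along it, and $U_\gamma(-r)\ge U_\gamma(0)$ for $0\le r\le R$. Equation (11) now yields

$$|f(0)|\le C\delta^{U_\gamma(0)}.\tag{12}$$

**Estimator.** Take $n=\lceil2\delta^{-2}\log(2J/\delta^2)\rceil$ shots at each of the first $J$ odd factors. Choose an admissible $\hat f$ within $\delta$ of all the empirical means and output $\hat f(0)$. Output $0$ if there is none.

By Hoeffding's inequality, the true response is a candidate with probability at least $1-\delta^2$. In that event Eq. (12) applies to $(\hat f-f)/2$. The RMSE is therefore at most $C\delta^{U_\gamma(0)}$, and the energy is at most $nJ^2E_1$. Thus

$$\mathcal M_{\rm odd}\le\varepsilon^{-2/U_\gamma(0)+o(1)}.$$

A Brownian path that reaches the unit circle before $\mathcal K$ almost surely leaves the closed disc immediately afterwards. For all small enough $\gamma$, it then reaches radius $R$ before $\mathcal K_{2\gamma}$. Fatou's lemma gives $\liminf_{\gamma\to0}U_\gamma(0)\ge\beta$, which proves the upper bound.

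**Estimating $\beta$.** With $q=e^{-2t}$, consider

$$V(q)=2\lambda\operatorname{Re}\frac{1+q}{1-q}=2\lambda\sum_{j\in\mathbb Z}\operatorname{Re}\frac1{t+i\pi j}.$$

This function is harmonic in $\Omega$ and vanishes on the unit circle away from $1$. It is bounded in $\Omega$ because $2\lambda\operatorname{Re}(1/t)\le1$ whenever $|t-\lambda|\ge\lambda$.

On $|t-\lambda|=\lambda$, the term $j=0$ equals $1$. The other terms are nonnegative, and their sum is at most $\sum_{j\ne0}4\lambda^2/[j^2(\pi-\lambda)^2]=u$. The maximum principle gives

$$1-U\le V\le(1+u)(1-U).$$

Since $V(0)=2\lambda$, Eq. (7) follows. This completes the proof of Theorem 3. ∎

### Implications

First, a noise model has a quantifiable value. For known Pauli–Lindblad noise, probabilistic error cancellation needs at most $\lceil e^{4\lambda}\varepsilon^{-2}\rceil$ shots [20]. At fixed $\varepsilon\le1/40$, every ZNE protocol needs a factor of at least $\exp((\pi^2-4-o(1))\lambda)$ more in the worst case. This comparison leaves out the cost of learning the model.

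Second, the bounds give a sufficient condition for fault tolerance to save energy. Suppose that one fault-tolerant shot costs $QE_1$, including magic states, decoding and maintenance, and fails with probability at most $\varepsilon/4$. Its bias is at most $\varepsilon/2$, so $\lceil4/(3\varepsilon^2)\rceil\le2/\varepsilon^2$ shots suffice. By Theorem 1(c), for $\varepsilon\le1/40$ this is below the worst-case budget of every ZNE protocol once

$$\pi^2\lambda-8\lambda^{1/3}>\log(4Q/\varepsilon^2).$$

At $\varepsilon=0.01$, the condition holds for $\lambda\ge4$ when $Q=10^6$, and for $\lambda\ge5.5$ even when $Q=10^{12}$.

Finally, the lower bounds are worst-case statements about uniform amplification with access to one outcome per shot. The divergence in Theorem 3 ranges over circuits of unbounded size. Methods that exploit the circuit, the full bit string or gate-by-gate control of the noise may be cheaper. For a local observable, $\lambda$ need only count the faults in its backward light cone.

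## 5 Conclusion

We replaced the fixed mitigation multiplier of the full-system energy model by the least multiplier that guarantees a given accuracy. Its exponent is the one-variable minimum in Eq. (4), and an explicit randomized protocol attains it. Uniform odd folding has a strictly larger accuracy exponent and loses its guarantee at $\pi/2$ expected faults. We have left the fault-tolerant side of the model unchanged. Natural next steps are to find the optimal exponent for gate-dependent amplification and to optimize mitigation jointly with code distance.
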